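\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}

\title{Strong convergence of random trees\\ grown by vertex splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the growth of distances in the vertex splitting trees of David, Dukes, Jonsson and Stef\'ansson. Either the diameter is subpolynomial, or the rescaled trees converge \emph{almost surely} to a compact real tree whose Hausdorff dimension is a ratio of two Perron eigenvalues. This holds for all weights when the degrees are bounded, and under a regularity assumption otherwise. Distances in the limit are terminal values of martingales.
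\end{abstract}

\section{Introduction}

Vertex splitting is a growth rule for trees in which a vertex is replaced by two adjacent vertices that share out its edges. David, Dukes, Jonsson and Stef\'ansson \cite{DDJS} introduced it in 2008, after related work on RNA folding \cite{DHW}. Preferential attachment trees and Ford's phylogenetic trees arise from it as special or limiting cases. This paper describes the large-scale geometry of the trees that it produces.

The parameters are symmetric non-negative weights $(w_{i,j})_{i,j\geq1}$. For $k\geq1$ and $0\leq j\leq k$ set
\[
w_k:=\frac k2\sum_{j=0}^k w_{j+1,k-j+1},\qquad \pi_k(j):=\frac{k\,w_{j+1,k-j+1}}{2w_k},
\]
where $\pi_k$ is an arbitrary symmetric law if $w_k=0$. The plane tree $T_2$ is a single edge. To pass from $T_n$ to $T_{n+1}$, select a vertex $v$ with probability proportional to $w_{\deg v}$. If it has degree $k$, sample $j$ from $\pi_k$ and pick one of its $k$ corners uniformly. Then replace $v$ by two \emph{daughters} joined by a new edge. The first daughter receives the $j$ edges that follow the corner, and the second one receives the other $k-j$.

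We always assume $w_{1,2}>0$ and $w_{1,3}>0$, since otherwise the process does not start or $T_n$ is a path. The degrees that can occur are then exactly the integers $1\leq k\leq D$, where
\[
D:=\sup\{k: w_{1,2},\dots,w_{1,k}>0\}\in\{3,4,\dots,\infty\}.
\]

A central question in \cite{DDJS} is to find the dimension $d_H$ such that distances in $T_n$ grow like $n^{1/d_H}$. The authors derive it from an unproved scaling assumption on subtree correlations and from mean field arguments, and they test the outcome numerically. For $D=3$, with $\sigma:=w_{2,2}-2w_{1,3}$, their prediction is
\begin{equation}\label{pred}
d_H=\frac{\sigma+\sqrt{\sigma^2+8w_{1,3}(w_{1,2}+3w_{2,3})}}{\sigma+\sqrt{\sigma^2+16w_{1,3}w_{2,3}}}.
\end{equation}
Since then, Stef\'ansson and Th\"ornblad \cite{ST} have obtained strong laws for the degree densities when $w_k$ is affine in $k$. Stef\'ansson \cite{Ste} found families with one or two parameters that have the Markov branching property, and he computed the annealed dimension of their local limits. There is a general theory of scaling limits for Markov branching trees \cite{HM,HS}, and almost sure limits are known for several other growth rules \cite{BS,CH,Sen}. For general vertex splitting, to our knowledge, neither a scaling limit nor the existence of $d_H$ has been proved, even when $D=3$.

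To state our answer, define two matrices, indexed by the degrees $1\leq k\leq D$ and $2\leq k\leq D$ respectively, through their action on functions:
\begin{align*}
A\varphi(k)&:=w_k\Big(2\sum_{j=0}^k\pi_k(j)\,\varphi(j+1)-\varphi(k)\Big),\\
B\varphi(k)&:=w_k\Big(2\sum_{j=1}^k\pi_k(j)\,\frac{j(2k-j-1)}{k(k-1)}\,\varphi(j+1)-\varphi(k)\Big).
\end{align*}
If $D<\infty$, let $\lambda$ and $\alpha$ be the largest real eigenvalues of $A$ and $B$. They are non-negative because the row sums are. If $D=\infty$, take the largest real eigenvalues of the restrictions to degrees at most $K$, and let $\lambda$ and $\alpha$ be the positive parts of their increasing limits as $K\to\infty$.

Write $J_k:=\min(j,k-j)$ with $j$ sampled from $\pi_k$. We call the weights \emph{regular} if at least one of the following holds.
\begin{itemize}
\item[(R1)] $D<\infty$, or $w_k=o(k)$.
\item[(R2)] $D=\infty$, $w_k$ grows at most polynomially, and $\liminf_k E[J_k\wedge m]>1$ for some $m$.
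\item[(R3)] $D=\infty$, $w_k=ak+b$, and the variables $J_k$ are uniformly integrable.
\end{itemize}
Under (R2) large degrees tend to decrease, as they do when $\pi_k$ is uniform. Condition (R3) allows the hubs of preferential attachment. We equip $T_n$ with its graph distance and the uniform probability on its vertices, and $c\cdot T_n$ is the same space with distances multiplied by $c$.

\begin{theorem}\label{main}
Assume that the weights are regular. Then $0<\lambda<\infty$, and the following holds.
\begin{itemize}
\item[(i)] If $\alpha>0$, there is an integer $r\geq0$ such that, with $a_n:=n^{\alpha/\lambda}(\log n)^r$,
\[
a_n^{-1}\cdot T_n\ \xrightarrow[n\to\infty]{a.s.}\ \cT
\]
in the Gromov--Hausdorff--Prokhorov topology. The limit is a compact real tree with a probability measure, and its Hausdorff dimension is almost surely $\lambda/\alpha$. If $B$ is irreducible then $r=0$.
\item[(ii)] If $\alpha=0$, then $\diam T_n=n^{o(1)}$ almost surely.
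\end{itemize}
\end{theorem}

For $D=3$ the ratio $\lambda/\alpha$ equals \eqref{pred}. Since \cite{DDJS} deals with averages, we also give the result for expectations. Let $\bar d_n$ be the average distance between two vertices of $T_n$.

\begin{corollary}\label{coro}
In case (i), $a_n^{-1}\diam T_n$ and $a_n^{-1}\bar d_n$ converge in $L^p$ for every $p<\infty$. Their expectations have finite and strictly positive limits.
\end{corollary}

We do not treat all weights with $D=\infty$, and some restriction is necessary: Proposition \ref{counter} gives irregular weights with $w_k=k$ for which there is no exponent.

The method comes from Curien's work on partial match queries in quadtrees \cite{Cur}, which builds on Bertoin and Gnedin \cite{BG}. There, the cells that meet a line are viewed as fragments carrying a parameter, and an eigenfunction of that parameter yields a martingale. Conditioning at an intermediate time then shows that the rescaled number of cells converges almost surely to a multiple of the martingale limit. Here the line is a geodesic, the fragments are the vertices on it, and the parameter is the degree. When $D<\infty$, the resulting convergence of a single distance is of a kind that is classical for multitype branching processes \cite{Ath,KS}. We need it for infinitely many types, and with bounds that control all geodesics at once.

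Section \ref{mart} constructs the martingales. Section \ref{geom} bounds the size and the diameter of the progeny of a vertex, and Section \ref{proofs} deduces the main results. Section \ref{examples} contains examples and the counterexample.

\section{The martingales}\label{mart}

The weights are assumed regular until Section \ref{examples}. We begin with two reformulations of the model.

First, the planar structure can be forgotten. Label the edges in order of creation. Given the history of the non-planar trees, the cyclic orders at the vertices are independent and uniform. Indeed, suppose that this is so before a splitting. Then the $j$ edges of the first daughter form a uniform $j$-subset. Given this subset, the linear orders induced on it and on its complement are independent and uniform, so the same is true of the cyclic orders at the two daughters. We may therefore let the first daughter receive a uniform $j$-subset of the edges.

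Second, we pass to continuous time, as in \cite{AK}. Starting from a single edge, each vertex of degree $k$ splits at rate $w_k$, independently of the others. This gives a process $(T(t))_{t\geq0}$, with filtration $(\cF_t)$, whose jump chain is $(T_n)$. The edges incident to a vertex are its \emph{legs}, and its descendants at a later time form its \emph{cluster}. Given $\cF_t$, the clusters of the vertices of $T(t)$ evolve independently, with laws that depend only on the degrees.

An edge never disappears, although its endpoints change. For edges $e,f$ of $T(t)$, let $d_t(e,f)$ be the distance between their midpoints, that is, the number of vertices between them. It is non-decreasing in $t$. We attach two branching populations to a vertex $v$. In both, the type of an individual is its degree.
\begin{itemize}
\item The \emph{cluster population} consists of all the descendants of $v$. Its mean generator is $A$.
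\item The \emph{path population} consists of the vertices between two fixed distinct legs of $v$. Each of them has two legs on the path. When it splits, a daughter stays on the path if it receives at least one of these two legs. For a daughter that receives $j$ legs out of $k$, this has probability $1-\frac{(k-j)(k-j-1)}{k(k-1)}=\frac{j(2k-j-1)}{k(k-1)}$. The mean generator is thus $B$.
\end{itemize}
In both populations a splitting replaces an individual by one or two children.

In the rest of this section we consider either the path population, or the cluster population under (R1) or (R2). Accordingly, $(G,\rho)$ stands for $(B,\alpha)$ or $(A,\lambda)$. Let $Z_\varphi(t)$ be the sum of $\varphi$ over the types alive at time $t$, and let $Z:=Z_1$. For the initial type $k$, put $P_t\varphi(k):=E_k[Z_\varphi(t)]$ and $f_k(t):=E_k[Z(t)]$.

Set $U(k):=k$ under (R1) or (R2), and $U(k):=1$ otherwise. We write $x\lesssim y$ if $x\leq C\,U(k)^C y$, where $k$ is the initial type and $C$ depends neither on $k$ nor on time variables.

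\begin{proposition}\label{prop}
If $\rho>0$, there are an integer $r\geq0$ and a non-zero function $h\geq0$ such that
\[
M_t:=e^{-\rho t}Z_h(t)
\]
is a martingale which converges in every $L^p$ and, with $g(t):=(1+t)^re^{\rho t}$,
\[
Z(t)/g(t)\ \xrightarrow[t\to\infty]{a.s.}\ M_\infty .
\]
If $G$ is irreducible then $r=0$. If $\rho=0$, put instead $g(t):=e^{\eta t}$ for an arbitrary $\eta>0$. In both cases, for every $p<\infty$,
\begin{equation}\label{max}
\Big\|\sup_{t\geq0}Z(t)/g(t)\Big\|_p\lesssim1 .
\end{equation}
\end{proposition}

The proof rests on three lemmas. Let $\beta(k)$ be the rate at which an individual of type $k$ is replaced by two children.

\begin{lemma}\label{drift}
We have $\beta(k)\lesssim1$. For all $q\geq2$ and $\varepsilon>0$, there are a function $V$ with $U^q\leq V\leq CU^q$ and a finite set $F$ of types such that $GV\leq\varepsilon V$ outside $F$.
\end{lemma}

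\begin{proof}
Under (R1) or (R2) we have $\beta(k)\leq w_k\lesssim1$. Take $V(k)=k^q$, so that $BV\leq AV$. There is nothing to prove if $D<\infty$. The map $J\mapsto(J+1)^q+(k-J+1)^q$ decreases on $[0,k/2]$, so for any fixed $m\geq0$,
\[
AV(k)\leq w_k\Big(qk^{q-1}\big(1-E[J_k\wedge m]\big)+O(k^{q-2})\Big).
\]
The right-hand side is $o(k^q)$ if $w_k=o(k)$, and it is eventually non-positive under (R2).

Under (R3), the smaller daughter is on the path with probability at most $2J_k/k$ given $J_k$. Hence $\beta(k)\leq2w_kE[J_k]/k$ is bounded. Let $V(k)=1$ for $k\leq m+1$ and $V(k)=L\geq1$ otherwise. For $k>m+1$,
\[
BV(k)\leq\frac{2w_k}{k}\Big(E[J_k]+L\,E[J_k\mathbf 1_{J_k>m}]\Big).
\]
This is at most $\varepsilon L$ if we choose first $m$ and then $L$ large enough.
\end{proof}

In particular $GV\leq CV$, so $\rho<\infty$. Under (R1) or (R2) this inequality also rules out explosion of $T(t)$, since $V\geq1$ and each splitting adds a vertex. Under (R3) there is no explosion because the total rate is affine in the number of vertices. Dynkin's formula, with localization and Fatou's lemma, gives
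\begin{equation}\label{dynkin}
P_tV\leq e^{\varepsilon t}V+C\int_0^te^{\varepsilon(t-s)}P_s\mathbf 1_F\,\mathrm ds .
\end{equation}

\begin{lemma}\label{mean}
If $\rho>0$, there are an integer $r\geq0$ and a non-zero function $0\leq h\leq CU^2$ such that $P_th=e^{\rho t}h$ and
\begin{equation}\label{rate}
\big|f_k(t)/g(t)-h(k)\big|\leq \frac{C\,U(k)^2}{1+t}.
\end{equation}
If $G$ is irreducible then $r=0$. Whether $\rho>0$ or $\rho=0$, we have $P_tU^q\leq C_q\,g(t)U^q$ for all $q\geq2$.
\end{lemma}

\begin{proof}
\textsc{A renewal equation.} Fix $\varepsilon>0$, with $2\varepsilon<\rho$ if $\rho>0$. Take $V$ and a non-empty $F$ from Lemma \ref{drift} with $q=2$. Start from type $k$, and freeze at birth every individual whose type is in $F$, except the initial one. Let $\nu_{kl}$ be the intensity measure of the birth times of the frozen individuals of type $l$. Let $b_k(t)$ be the mean number of unfrozen individuals at time $t$. Then
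\begin{equation}\label{renewal}
f_k(t)=b_k(t)+\sum_{l\in F}\int_0^tf_l(t-s)\,\nu_{kl}(\mathrm ds).
\end{equation}
Give weight $e^{-\varepsilon t}V$ to an individual unfrozen at time $t$, and weight $e^{-\varepsilon s}V$ to one frozen at time $s$. If $k\notin F$, the total weight is a non-negative supermartingale. If $k\in F$, we apply this after the first splitting. In both cases
\begin{equation}\label{tails}
b_k(t)\leq CV(k)e^{\varepsilon t},\qquad\sum_{l\in F}\int_0^\infty e^{-\varepsilon s}\,\nu_{kl}(\mathrm ds)\leq CV(k).
\end{equation}

\textsc{The poles.} Let $\hat\nu(z)$ be the $F\times F$ matrix of the Laplace transforms of the $\nu_{kl}$. It is analytic for $\Re z>\varepsilon$. Because of the first holding time, $\hat\nu_{kl}(z)$ is $w_k/(w_k+z)$ times the Laplace transform of a positive measure, and this transform is finite at $\varepsilon$. So $\hat\nu(z)=O(1/|z|)$ on $\Re z\geq\varepsilon$ and, with $\theta:=\max(\rho,2\varepsilon)$,
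\begin{equation}\label{strict}
|\hat\nu_{kl}(z)|\leq\frac{w_k+\theta}{|w_k+z|}\,\hat\nu_{kl}(\theta)\qquad\text{for }\Re z\geq\theta .
\end{equation}
For $K\geq\max F$, delete at birth the individuals of type larger than $K$. The mean generator becomes the restriction $G_K$ of $G$, and $\hat\nu$ becomes a matrix $\hat\nu_K$. For real $x>\theta$,
\[
\sum_{n\geq0}\big(\hat\nu_K(x)^n\big)_{kl}=(w_l+x)\int_0^\infty e^{-xt}\big(e^{tG_K}\big)_{kl}\,\mathrm dt<\infty
\]
by the definition of $\rho$. Hence $\hat\nu_K(x)$ has spectral radius less than $1$. Letting $K\to\infty$ and then $x\downarrow\theta$, we find that $\hat\nu(\theta)$ has spectral radius at most $1$. By \eqref{strict}, the spectral radius of $\hat\nu(z)$ is less than $1$ whenever $\Re z\geq\theta$ and $z\neq\theta$.

On $F$ we have $f=\sum_{n\geq0}\nu^{*n}*b$, so $\hat f=(I-\hat\nu)^{-1}\hat b$ for $\Re z>\theta$. If $\rho=0$, it follows that $\hat f(3\varepsilon)<\infty$. Since $f$ is non-decreasing, \eqref{renewal} and \eqref{tails} then give $f_k(t)\leq CU(k)^2e^{3\varepsilon t}$ for all $k$, and we take $\varepsilon=\eta/3$.

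\textsc{The expansion.} Let $\rho>0$. On $F$ write $f=b+\nu*b+u$ with $u=\nu*\nu*f$. The first two terms are $O(e^{\varepsilon t})$. The function $u$ is continuous, because $\nu$ has a density. Its transform $\hat u=\hat\nu^2(I-\hat\nu)^{-1}\hat b$ is meromorphic for $\Re z>\varepsilon$. In $\Re z\geq2\varepsilon$ it is $O(|z|^{-2})$ at infinity and has finitely many poles.

Choose $\rho'\in(2\varepsilon,\rho)$ such that $\rho$ is the only possible pole with real part at least $\rho'$. Invert the Laplace transform and move the contour to $\Re z=\rho'$. This gives polynomials $Q_k$, $k\in F$, such that
\begin{equation}\label{expansion}
f_k(t)=e^{\rho t}Q_k(t)+O\big(V(k)e^{\rho't}\big).
\end{equation}
By \eqref{renewal} and \eqref{tails}, this extends uniformly to $k\notin F$, with
\[
Q_k(t):=\sum_{l\in F}\int_0^\infty e^{-\rho s}Q_l(t-s)\,\nu_{kl}(\mathrm ds).
\]
These polynomials have bounded degrees and coefficients that are $O(V(k))$. They do not all vanish, since some $G_K$ has an eigenvalue larger than $\rho'$. Let $r$ be their maximal degree, and let $h(k)$ be the coefficient of $t^r$ in $Q_k$. Then $h\geq0$ and \eqref{rate} holds.

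\textsc{Consequences.} In all cases we now have $f_k(t)\leq CU(k)^2g(t)$. Inserting this in \eqref{dynkin}, for the given $q$ and a small enough $\varepsilon$, yields the bound on $P_tU^q$. If $\rho>0$, divide the identity $f(t+s)=P_t(f(s))$ by $g(s)$ and let $s\to\infty$. Dominated convergence gives $P_th=e^{\rho t}h$.

Finally, a diagonal entry of a non-negative matrix is at most its spectral radius, so $P_t(k,k)=\lim_K(e^{tG_K})_{kk}\leq e^{\rho t}$. If $G$ is irreducible, the inequality $P_t(k,l)P_1(l,k)\leq P_{t+1}(k,k)$ shows that $P_t\mathbf 1_F(k)=O(e^{\rho t})$. Then \eqref{dynkin} gives $f_k(t)=O(e^{\rho t})$ for every $k$, so $r=0$.
\end{proof}

Let $\gamma>0$ be the exponential rate of $g$, that is, $\rho$ or $\eta$. We shall often use that $g\geq1$ and $g(t-s)\leq e^{-\gamma s}g(t)$ for $0\leq s\leq t$.

\begin{lemma}\label{moments}
For all $p\geq1$ and $q\geq2$ we have $\|Z_{U^q}(t)\|_p\lesssim g(t)$.
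\end{lemma}

\begin{proof}
Let $m_p(t,k):=E_k[Z_{U^q}(t)^p]$. We argue by induction on the integer $p$, the case $p=1$ being Lemma \ref{mean}. Expand the power as a sum over $p$-tuples of individuals, and sort the non-constant tuples according to their last common ancestor. This gives the usual recursion
\[
m_p(t,\cdot)=P_tU^{pq}+\int_0^tP_{t-s}\big(S(s,\cdot)\big)\,\mathrm ds,
\]
\[
S(s,k):=\beta(k)\sum_{i=1}^{p-1}\binom piE\big[m_i(s,k')\,m_{p-i}(s,k'')\big],
\]
where $k',k''$ are the types of the children given that there are two. As $k',k''\leq2k$, the induction hypothesis and Lemma \ref{drift} give $S(s,k)\lesssim g(s)^p$. By Lemma \ref{mean}, for $p\geq2$,
\[
m_p(t,k)\lesssim g(t)+g(t)^p\int_0^tg(s)e^{-p\gamma s}\,\mathrm ds\lesssim g(t)^p.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
If $\rho=0$, apply Lemma \ref{moments} with $\eta/2$ in place of $\eta$ and sum over integer times. Since $Z$ is non-decreasing, this gives \eqref{max}.

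Now let $\rho>0$ and $p>2$. By Lemma \ref{mean}, $M$ is a martingale. Following \cite{Cur}, we look at time $T$ from an earlier time $t$. Let $\varphi$ be $1$ or $h$. Given $\cF_t$, the variable $Z_\varphi(T)$ is a sum of independent terms $X_i$, one for each individual alive at time $t$. The Marcinkiewicz--Zygmund and Minkowski inequalities give, for independent variables,
\[
\Big\|\sum_i(X_i-EX_i)\Big\|_p\leq C_p\Big(\sum_i\|X_i\|_p^2\Big)^{1/2}.
\]
We apply this conditionally and use Lemma \ref{moments} twice. For a suitable $q$,
\begin{equation}\label{fluct}
\big\|Z_\varphi(T)-E[Z_\varphi(T)\mid\cF_t]\big\|_p\leq Cg(T-t)\,\|Z_{U^q}(t)\|_{p/2}^{1/2}\lesssim g(T-t)\,g(t)^{1/2}.
\end{equation}
With $\varphi=h$ and $T=t+1$, this shows that $\|M_{t+1}-M_t\|_p\lesssim e^{-\rho t/3}$. Hence $M$ converges in $L^p$ and $\|M_\infty-M_t\|_p\lesssim e^{-\rho t/3}$.

Next we compare the conditional mean of $Z(T)$ with $M_t$. For $t\leq T/2$ we have $g(T-t)/g(T)=e^{-\rho t}\big(1+O(t/(1+T))\big)$. So by \eqref{rate},
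\[
\Big|\frac{E[Z(T)\mid\cF_t]}{g(T)}-M_t\Big|\leq C\,\frac{1+t}{1+T}\,e^{-\rho t}Z_{U^2}(t).
\]
Combining this with Lemma \ref{moments} and with \eqref{fluct} for $\varphi=1$, we obtain
\[
\Big\|\frac{Z(T)}{g(T)}-M_\infty\Big\|_p\lesssim e^{-\rho t/3}+\frac{(1+t)^{r+1}}{1+T}.
\]
Take $t=(3/\rho)\log T$ for large $T$, and $t=0$ otherwise. The right-hand side is then $O((1+T)^{-1/2})$. Since $p>2$, for each fixed $\delta>0$,
\[
E_k\sum_{i\geq0}\Big|\frac{Z(i\delta)}{g(i\delta)}-M_\infty\Big|^p\lesssim1 .
\]
As $Z$ is non-decreasing, the case $\delta=1$ gives \eqref{max}. For the same reason, almost surely all the limit points of $Z(t)/g(t)$ lie between $e^{-\rho\delta}M_\infty$ and $e^{\rho\delta}M_\infty$. Let $\delta\to0$ along a sequence to conclude.
\end{proof}

\section{Two geometric estimates}\label{geom}

From now on $g,h,r$ and $\gamma$ refer to the path population. Let $N(t)$ be the number of vertices of $T(t)$, and let $N_v(t)$ be the number of those that descend from $v$. Let $\ell(t)$ be the number of leaves at time $t$ in the cluster of one of the two initial leaves.

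\begin{lemma}\label{volume}
We have $0<\lambda<\infty$. For every vertex $v$, the quantity $e^{-\lambda t}N_v(t)$ converges almost surely to a finite limit $W_v$, which is positive if $v$ is a leaf. In particular $e^{-\lambda t}N(t)\to W>0$. Moreover $\ell(t)\to\infty$ in probability, $E[\ell(t)]\geq ce^{\lambda t}$ for some $c>0$, and for every $q\geq0$,
\begin{equation}\label{degrees}
E\sum_{v\in T(t)}(\deg v)^2\,U(\deg v)^q\leq C_q\,e^{2\lambda t}.
\end{equation}
\end{lemma}

\begin{proof}
In $T(t)$, and in the cluster of a leaf, the leaves outnumber the vertices of degree at least $3$. So at least half of the vertices have degree $1$ or $2$. This has two consequences for the size $Z(t)$ of the cluster of an initial leaf. First, it dominates a Yule process of rate $\kappa:=\min(w_1,w_2)/2>0$. Second, a vertex of degree $1$ or $2$ has a leaf in its cluster one unit of time later with probability at least some $c_0>0$. Given $\cF_t$, the variable $\ell(t+1)$ therefore dominates a binomial variable with parameters $\lceil Z(t)/2\rceil$ and $c_0$. Thus $\ell(t)\to\infty$ in probability, and
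\begin{equation}\label{leaves}
E[\ell(t+1)]\geq\tfrac{c_0}2E[Z(t)].
\end{equation}

Assume (R1) or (R2), and apply Section \ref{mart} to the cluster population. The comparison with the Yule process excludes $\lambda=0$. A leaf has descendants of any degree $k\leq D$ with positive probability, so the eigenfunction is positive at type $1$. Hence $E[Z(t)]\sim c\,t^{r'}e^{\lambda t}$ for some $c>0$ and $r'\geq0$. By \eqref{leaves} we have $E[Z(2t+1)]\geq\frac{c_0}2E[Z(t)]^2$, which forces $r'=0$. Proposition \ref{prop} now gives the limits $W_v$, and Lemma \ref{mean} gives \eqref{degrees}. For a leaf, the probability $z$ that $W_v=0$ is less than $1$ and satisfies $z\leq E[z^{\ell(t)}]$ for all $t$. So $z=0$.

Assume (R3). When the cluster of a vertex of degree $k$ has $n$ vertices, its total splitting rate is $a(k+2n-2)+bn=w_k+(n-1)w_2$. Its size is thus a linear birth process. After multiplication by $e^{-w_2t}$, it converges almost surely and in $L^2$ to a positive limit. It remains to check that $\lambda=w_2$. The growth of the mean gives $\lambda\leq w_2$. The bound on diagonal entries used in Lemma \ref{mean} gives $E[\ell(t)]\leq e^{\lambda t}$, so $\lambda\geq w_2$ by \eqref{leaves}. Finally, \eqref{degrees} follows from $\sum_v(\deg v)^2\leq4N(t)^2$.

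In all cases the lower bound on $E[\ell(t)]$ follows from \eqref{leaves} and $\ell\geq1$.
\end{proof}

The second estimate says that all the clusters started at a late time are small, uniformly over their future. Let $\cE_v(t)$ be the set of edges of $T(t)$ that are incident to the cluster of $v$. It increases with $t$. For integers $m\geq0$ put
\[
\Delta_m:=\sup_{t\geq m}\ \max_{v\in T(m)}\ \max_{e,f\in\cE_v(t)}\frac{d_t(e,f)}{g(t)} .
\]

\begin{lemma}\label{small}
For all $p<\infty$ and $\varepsilon>0$ we have $\|\Delta_m\|_p\leq Ce^{-(\gamma-\varepsilon)m}$. Consequently, for every $\varepsilon>0$, almost surely $\Delta_m\leq e^{-(\gamma-\varepsilon)m}$ for all large $m$.
\end{lemma}

\begin{proof}
\textsc{Chaining.} Set
\[
\Gamma_i:=\max_{v\in T(i)}\ \max_{e,f\in\cE_v(i+1)}d_{i+1}(e,f),\qquad
Y_i:=1\vee\max_{v\in T(i)}\ \max_{e,f\text{ legs of }v}\ \sup_{s\geq0}\frac{d_{i+s}(e,f)}{g(s)} .
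\]
Fix $v\in T(m)$, a leg $e_m$ of $v$ and an edge $f\in\cE_v(t)$. Let $x$ be an endpoint of $f$ in $T(t)$ that descends from $v$, and let $n=\lfloor t\rfloor$. For $m\leq i\leq n$ let $v_i$ be the ancestor of $x$ in $T(i)$, and for $i>m$ choose a leg $e_i$ of $v_i$.

For $m\leq i<n$, both $e_i$ and $e_{i+1}$ belong to $\cE_{v_i}(i+1)$. So at most $\Gamma_i$ vertices lie between them at time $i+1$, and each one contributes at most $Y_{i+1}g(t-i-1)$ to $d_t(e_i,e_{i+1})$. Also $d_t(e_n,f)\leq d_{n+1}(e_n,f)\leq\Gamma_n$. Summing these bounds gives
\begin{equation}\label{chain}
\Delta_m\leq2\sum_{i\geq m}\Gamma_iY_{i+1}e^{-\gamma i}.
\end{equation}

\textsc{Moments.} We claim that for every $p\geq1$,
\begin{equation}\label{GY}
E[Y_i^p]+E[\Gamma_i^p]\leq C_p\,e^{2\lambda i}.
\end{equation}
For $Y_i$, bound the maxima by sums and use \eqref{max} and \eqref{degrees}. For $\Gamma_i$ under (R1) or (R2), bound $d_{i+1}(e,f)$ by $N_v(i+1)$ and use Lemma \ref{moments} and \eqref{degrees}.

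Under (R3) this last bound is too crude, because the cluster of a hub is large. Instead, fix a leg $e$ of $v\in T(i)$ and let
\[
S(t):=\sum_{f\in\cE_v(t)}\big(1+d_t(e,f)\big)^p,\qquad t\geq i.
\]
Since $\beta$ is bounded, $d_t(e,f)$ increases by one at rate at most $Cd_t(e,f)$. The existing edges therefore contribute at most $C_pS$ to the drift of $S$. A vertex $x$ of the cluster creates a new edge at rate at most $C\deg x$. This edge is at distance at most $1+d_t(e,f)$ from $e$, for every leg $f$ of $x$. As an edge has two endpoints, the new edges also contribute at most $C_pS$ to the drift. Since $S(i)\leq2^p\deg v$, Gronwall's lemma gives $E[S(i+1)\mid\cF_i]\leq C_p\deg v$. Summing over $v$ and using the triangle inequality proves \eqref{GY}.

By Cauchy--Schwarz, $\|\Gamma_iY_{i+1}\|_p\leq C_pe^{2\lambda i/p}$. We may assume $p$ so large that $2\lambda/p<\min(\varepsilon,\gamma)$, and then \eqref{chain} gives the first assertion. The second one follows from Markov's inequality and the Borel--Cantelli lemma.
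\end{proof}

\section{Proof of the main results}\label{proofs}

\subsection{Proof of Theorem \ref{main}}

Let $\tau_n$ be the first time at which $N(t)=n$, so that $T_n=T(\tau_n)$. By Lemma \ref{volume},
\begin{equation}\label{time}
ne^{-\lambda\tau_n}\ \xrightarrow[n\to\infty]{a.s.}\ W\in(0,\infty).
\end{equation}
The two initial vertices share their leg, so
\begin{equation}\label{diam}
\diam T(t)\leq1+2\Delta_0\,g(t).
\end{equation}
If $\alpha=0$, then $g(t)=e^{\eta t}$ with $\eta>0$ arbitrary, and (ii) follows. Assume from now on that $\alpha>0$. By \eqref{time} we have $g(\tau_n)/a_n\to\lambda^{-r}W^{-\alpha/\lambda}$. It is therefore enough to prove (i) for $g(t)^{-1}\cdot T(t)$ as $t\to\infty$.

\medskip
\textsc{Convergence.} Let $e,f$ be edges present at a fixed time $s$. For $t\geq s$, the distance $d_t(e,f)$ is the total size of the path populations started from the vertices between $e$ and $f$ in $T(s)$. By Proposition \ref{prop}, almost surely
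\begin{equation}\label{metric}
d(e,f):=\lim_{t\to\infty}\frac{d_t(e,f)}{g(t)}=e^{-\alpha s}\sum_{v\in T(s)\text{ between }e\text{ and }f}M^{v}_\infty ,
\end{equation}
where $M^v$ is the martingale of the population started from $v$. This defines a pseudo-distance on the countable set of all edges. Let $\cT'$ be the completion of the associated metric space.

Choose a leg $e_v$ for each vertex $v$. For each $m$, the closures of the sets $\bigcup_t\cE_v(t)$, $v\in T(m)$, cover $\cT'$. There are $N(m)$ of them, and their diameters are at most $\Delta_m$. By Lemma \ref{small}, $\cT'$ is compact and is the Hausdorff limit of the finite sets $X_m:=\{e_v:v\in T(m)\}$. Equip $X_m$ with the probability measure $\sum_v(W_v/W)\delta_{e_v}$.

We use two facts from \cite[Section 6]{Mie}. The distance $d_{\mathrm{GHP}}$ on compact metric probability spaces is complete. It is at most $\delta$ as soon as there are a correspondence with distortion at most $2\delta$ and a coupling of the measures that gives this correspondence mass at least $1-\delta$.

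Let each vertex of $T(t)$ correspond to $e_v$, where $v$ is its ancestor in $T(m)$. The vertex is within distance $\Delta_mg(t)+1/2$ of the midpoint of $e_v$. By \eqref{metric}, the distortion after rescaling is at most $2\Delta_m+o(1)$ as $t\to\infty$. Moreover $N_v(t)/N(t)\to W_v/W$. Hence
\[
\limsup_{t\to\infty}d_{\mathrm{GHP}}\big(g(t)^{-1}\cdot T(t),X_m\big)\leq\Delta_m .
\]
Since $\Delta_m\to0$, the family $g(t)^{-1}\cdot T(t)$ is almost surely Cauchy, and the metric space underlying its limit is $\cT'$. Replacing the edges of $T(t)$ by unit segments does not affect the limit. A Gromov--Hausdorff limit of compact real trees is a real tree \cite{EPW}, so $\cT'$ is one.

\medskip
\textsc{Upper bound on the dimension.} For large $m$, the covering above uses $O(e^{\lambda m})$ sets of diameter at most $e^{-(\alpha-\varepsilon)m}$. Thus $\dim_H\cT'\leq\lambda/\alpha$.

\medskip
\textsc{Lower bound on the dimension.} The function $h$ may vanish at some degrees, so $d$ may vanish on long paths. We avoid this difficulty by working with leaves.

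Let $v$ be a leaf at a fixed time $t$. Call a leaf $u$ of its cluster at time $t+1$ \emph{remote} if $d(e_v,e_u)\geq c_1e^{-\alpha t}$. By \eqref{metric}, the probability $p_1$ that there is a remote leaf does not depend on $t$. It is positive when $c_1>0$ is small enough. Indeed, pick $k$ with $h(k)>0$. With positive probability the cluster contains a vertex $x$ of degree $k$ at time $t+1$. This vertex lies between $e_v$ and $e_u$ for some leaf $u$ of the cluster, and $M_\infty^x$ has conditional mean $h(k)>0$.

Fix integers $t_0$ and $s\geq1$, and put $t_n:=t_0+n(s+1)$. We define a family tree whose $n$th generation consists of leaves of $T(t_n)$, starting from one leaf of $T(t_0)$. If an individual $v$ of generation $n$ has no remote leaf at time $t_n+1$, it has no offspring. Otherwise let $u$ be the remote leaf whose leg is oldest. The offspring of $v$ are then the leaves of the cluster of $u$ at time $t_{n+1}$.

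A vertex that lies between two edges is never a leaf. So by \eqref{metric}, the choice of $u$ depends only on the cluster of $v$ up to time $t_n+1$ and on the later evolution of the non-leaves present at that time. It reveals nothing about the future of $u$. The family tree is therefore a Galton--Watson tree. Its offspring law has finite variance, and by Lemma \ref{volume} its mean is $\mathfrak m\geq p_1ce^{\lambda s}$. We take $s$ large enough that $\mathfrak m>1$.

To an infinite line of descent $(v_n)$ associate the point $\lim_ne_{v_n}$ of $\cT'$, which exists by Lemma \ref{small}. Suppose that two lines $(v_i)$ and $(v'_i)$ first differ at generation $n$, and let $u$ be the remote leaf selected for $v_n$. The cluster of a leaf is attached to the rest of the tree by a single edge. So for $i>n$, the path from $e_{v_i}$ to $e_{v'_i}$ passes through $e_u$ and $e_{v_n}$. The two limit points are thus at distance at least $c_1e^{-\alpha t_n}$.

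Hawkes \cite{Haw} proved the following for a Galton--Watson tree with mean $\mathfrak m>1$ and finite variance. If two lines that first differ at generation $n$ are put at distance $e^{-n}$, then the set of infinite lines has Hausdorff dimension $\log\mathfrak m$, almost surely on survival. On survival we therefore have
\[
\dim_H\cT'\geq\frac{\log\mathfrak m}{\alpha(s+1)}\geq\frac{\lambda s+\log(p_1c)}{\alpha(s+1)} .
\]
The leaves of $T(t_0)$ start independent family trees, whose survival probability is positive and does not depend on $t_0$. The number of these leaves tends to infinity in probability as $t_0\to\infty$. Hence the last inequality holds almost surely. Letting $s\to\infty$ gives $\dim_H\cT'\geq\lambda/\alpha$.\qed

\subsection{Proof of Corollary \ref{coro}}

Both variables converge almost surely by Theorem \ref{main}. With positive probability one of the initial leaves has a remote leaf $u$. In that case the clusters of $u$ and of the other initial leaf have positive limiting masses and are at positive limiting distance. So neither limit is almost surely zero. As $\bar d_n\leq\diam T_n$, it remains to bound $a_n^{-1}\diam T_n$ in every $L^p$.

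Fix a large $K$ and condition on $T_K$, which takes finitely many values. Restart the continuous-time process from this tree at time $0$. It has the law of $(T(1+t))_{t\geq0}$ conditioned on an event of positive probability. So by \eqref{diam} and Lemma \ref{small}, the variable $\Xi:=\sup_t\diam T(t)/g(t)$ has all its moments for the restarted process. With $I:=\inf_te^{-\lambda t}N(t)$ we have $e^{\lambda\tau_n}\leq n/I$. Hence, for $n\geq K$,
\begin{equation}\label{ui}
a_n^{-1}\diam T_n\leq C\,\Xi\,(1+1/I)^{\alpha/\lambda+r}.
\end{equation}

By Lemma \ref{volume} there are $c_2,c_3\in(0,1)$ with the following property. With probability at least $c_2$, the cluster of a vertex of degree $1$ or $2$ has size at least $c_3e^{\lambda t}$ at every age $t\geq0$. If this happens for one vertex of $T(s)$, then $I\geq c_3e^{-\lambda s}$. At least half of the vertices of $T(s)$ have degree $1$ or $2$. Also $N(s)$ dominates a sum of $K$ independent Yule processes of rate $\kappa$, each of which has a geometric law with parameter $e^{-\kappa s}$. Therefore
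\[
P\big(I<c_3e^{-\lambda s}\big)\leq E\big[(1-c_2)^{N(s)/2}\big]\leq C_K\,e^{-\kappa Ks}.
\]
So $1/I$ has moments of every order less than $\kappa K/\lambda$. For $K$ large enough in terms of $p$, the right-hand side of \eqref{ui} is in $L^p$.\qed

\section{Examples and irregular weights}\label{examples}

\paragraph{Maximal degree three.} When $D=3$ the two matrices are
\[
A=\begin{pmatrix}0&w_{1,2}&0\\2w_{1,3}&\sigma&2w_{1,3}\\0&3w_{2,3}&0\end{pmatrix},\qquad
B=\begin{pmatrix}\sigma&2w_{1,3}\\2w_{2,3}&0\end{pmatrix}.
\]
The numerator and the denominator of \eqref{pred} are $2\lambda$ and $2\alpha$. When $\alpha>0$ it is a simple eigenvalue, so $r=0$. This proves \eqref{pred} for all such weights, with $d_H=\infty$ when the denominator vanishes.

\paragraph{Uniform partitions.} Let $\pi_k$ be uniform on $\{0,\dots,k\}$ and let $w_k=ak+b>0$ for all $k$. Then (R2) holds and $B$ is irreducible. A splitting separates two given legs with probability $1/3$, so $\alpha\geq w_2/3>0$. Also $\lambda=w_2$, as in the proof of Lemma \ref{volume}. Thus $n^{-\alpha/w_2}\cdot T_n$ converges almost surely to a tree of dimension $w_2/\alpha\leq3$.

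\paragraph{A logarithmic correction.} Take $w_{1,2}=w_{1,3}=w_{1,4}=1$, $w_{2,2}=3$ and $w_{3,3}=2$, with all other weights zero up to symmetry. Then $D=4$ and
\[
B=\begin{pmatrix}1&2&0\\0&-3&3\\0&20/3&-4\end{pmatrix}.
\]
The top eigenvalue $\alpha=1$ has a Jordan block of size two, so $r=1$. The logarithm in $a_n$ can thus occur even with bounded degrees.

\paragraph{Weights without an exponent.} Regularity excludes hubs that grow exponentially fast while also breaking into large pieces at a rate of order one. Such hubs can stretch distances in a way that the finite restrictions of $B$ do not detect.

\begin{proposition}\label{counter}
There are weights with $w_k=k$ for all $k$ such that $\log\diam T_n/\log n$ does not converge in distribution.
\end{proposition}

\begin{proof}
Let $S\subset\{2,3,\dots\}$. Take $w_k=k$. For $k\in S$, let $J_k=\lfloor k/2\rfloor$ with probability $1/(20k)$. In all other cases let $J_k=0$. For $\varphi(k):=1/k$ and $k\geq2$,
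\[
B\varphi(k)\leq-\frac{k-1/20}{k(k+1)}+\frac1{20}\cdot\frac4k\leq-\frac13\varphi(k).
\]
So $\alpha=0$ for every $S$, and $Z_\varphi$ is a non-negative supermartingale for the path population. If $S$ is finite, then (R3) holds and $\diam T_n=n^{o(1)}$ almost surely.

Suppose now that $S$ contains all the integers $k\geq K$. By the maximal inequality, a path population started from degree $k$ keeps all its degrees at least $K$ forever with probability at least $1-K/k$. A splitting with $J_k=\lfloor k/2\rfloor$ separates two given legs with probability at least $1/2$. So as long as the degrees stay in $S$, the population dominates a Yule process of rate $1/40$.

The arguments of Lemma \ref{volume} for affine $w_k$ still show that $\ell(t)\to\infty$ in probability and that $e^{-2t}N(t)$ has a positive limit. In particular, vertices of arbitrarily large degree appear almost surely. It follows that $\liminf_n\log\diam T_n/\log n\geq1/80$ almost surely.

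The law of $T_n$ depends only on $S\cap[2,n]$. We can therefore choose $1=n_0<n_1<n_2<\cdots$ inductively as follows. For odd $i$, the set $S$ avoids $(n_{i-1},n_i]$, and $n_i$ is so large that $\diam T_{n_i}\leq n_i^{1/i}$ with probability at least $1-1/i$. For even $i$, the set $S$ contains all the integers of $(n_{i-1},n_i]$, and $n_i$ is so large that $\diam T_{n_i}\geq n_i^{1/100}$ with probability at least $1-1/i$.
\end{proof}

\noindent\textbf{Open Question.} For $S=\{2,3,\dots\}$ in the last proof, the diameter grows polynomially although $\alpha=0$. Does $T_n$ have a scaling limit in this case, and what is its dimension?

\end{document}
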